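\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\ahom}{\bar{\mathbf{a}}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rt}{root}

\begin{document}

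\title[The quantitative local limit theorem on percolation clusters]{A short proof of the quantitative local limit theorem on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dario and Gu proved that the heat kernel of the supercritical percolation cluster in dimension $d\geq2$ approaches a Gaussian kernel at the rate $t^{-1/2+\delta}$, after a random time with stretched exponential tails. We give a short proof of their theorem. Its inputs are three classical tail bounds for percolation and two concentration inequalities for independent variables. No earlier heat kernel or homogenization estimate on the cluster is used. The main step is an $H^{-1}$ bound on the error, which the semigroup property turns into a pointwise bound with no loss in the rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

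\subsection{General introduction and main results}

Fix $d\geq2$ and $\lambda\in(0,1]$, and give the bonds $e$ of $\Zd$ independent, identically distributed conductances $\a(e)\in\{0\}\cup[\lambda,1]$. A bond is \emph{open} when its conductance is positive. We suppose that the probability $\p$ of being open exceeds the critical value of bond percolation. The open bonds then form a unique infinite cluster $\C_\infty$, with density $\theta:=\P[0\in\C_\infty]>0$. The \emph{variable speed random walk} $(X_t)_{t \geq 0}$ is the Markov process on $\C_\infty$ with generator
\[
u\longmapsto \sum_{z\sim x}\a(\{x,z\})\,(u(z)-u(x)).
\]
Its \emph{heat kernel} $p(t,x,y)$ is the probability, for fixed $\a$, that the walk started at $y$ is at $x$ at time $t$. Under diffusive scaling the walk converges to a Brownian motion with a deterministic covariance $\bar\sigma^2I$; see~\cite{ABDH}. We set
\[
\bar p(t,x):=(2\pi\bar\sigma^2t)^{-d/2}\exp\Big(-\frac{|x|^2}{2\bar\sigma^2t}\Big).
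\]
The purpose of this article is to give a simpler proof of the following result.

\begin{theorem}[Dario and Gu {\cite[Theorem 1]{DG}}]\label{t.main}
Let $\delta>0$. There are $C<\infty$ and $s>0$, depending only on $d,\lambda,\p,\delta$, and random times $(\T_\delta(y))_{y\in\Zd}$ with
\[
\P[\T_\delta(y)\geq\tau]\leq C\exp(-\tau^s/C)\qquad\text{for all }\tau\geq0,
\]
such that, whenever $x,y\in\C_\infty$ and $t\geq\max(\T_\delta(y),|x-y|)$,
\begin{equation}\label{e.main}
\big|p(t,x,y)-\theta^{-1}\bar p(t,x-y)\big|\leq Ct^{-\frac d2-\frac12+\delta}\exp\Big(-\frac{|x-y|^2}{Ct}\Big).
\end{equation}
\end{theorem}

We deduce it from an estimate without the Gaussian factor, in which a free parameter $\ell$ governs both the loss and the exceptional probability.

\begin{theorem}\label{t.unif}
There are positive constants $T_0,\varepsilon_0,c,C$, depending only on $d,\lambda,\p$, with the following property. Let $T$ be a power of two and $\ell$ an integer such that
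\begin{equation}\label{e.adm}
T\geq T_0\qquad\text{and}\qquad(2\log T)^2\leq\ell\leq T^{\varepsilon_0}.
\end{equation}
Outside an event of probability at most $C\exp(-c\ell)$, if $0\in\C_\infty$, then
\begin{equation}\label{e.unif}
\big|p(t,x,0)-\theta^{-1}\bar p(t,x)\big|\leq\ell^C\,t^{-\frac d2-\frac12}\qquad\text{for all }t\in[2,T]\text{ and all }x\in\C_\infty\text{ with }|x|\leq T.
\end{equation}
\end{theorem}

\begin{remark}
Take $\ell=\lceil(2\log T)^2\rceil$ and apply the Borel--Cantelli lemma. This shows that, in the uniform norm, the factor $t^\delta$ of Theorem~\ref{t.main} can almost surely be replaced by a power of $\log t$.
\end{remark}

\subsection{Strategy of the proof}

The statement tolerates any fixed power of $\ell$. We may therefore treat the geometry of the cluster below the scale $\ell$ very crudely. The argument has four parts.

\begin{enumerate}
\item \emph{Filling in the holes.} We periodize the environment and attach the vertices outside the cluster to it by massless trees, which do not affect the walk. The rule is local and includes a repair of exceptional bonds. The resulting Dirichlet form is coercive on the whole torus, up to a power of $\ell$, in \emph{every} environment.

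\item \emph{The corrector.} Since coercivity is deterministic, an energy estimate controls the effect of resampling a bond, with no case analysis on the connectivity of the cluster. The Efron--Stein inequality and Widman's hole-filling argument then give the bounds we need on the corrector, its flux and the density of the cluster.

\item \emph{A weak estimate.} We apply the two-scale expansion to a smooth test function, and not to the heat kernel. Writing $p_x=p(t,\cdot,x)$, extended by zero, and $\bar p_x=\bar p(t,\cdot-x)$, we obtain in essence
\[
\|p_x-\bar p_x\|_{H^{-1}}\leq\ell^Ct^{-d/4}.
\]
The Dirac initial datum causes no difficulty, because the dissipation of entropy controls the $L^1$ norm of the gradient down to time zero.

\item \emph{The pointwise estimate.} We have $p(2t,x,y)=\la p_x,p_y\ra$, and each factor, once extended along the trees, has a gradient of $L^2$ norm at most $\ell^Ct^{-d/4-1/2}$. The weak estimate thus lets us replace the two factors by Gaussians, one after the other, at the cost $\ell^Ct^{-d/2-1/2}$.
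\end{enumerate}
The Gaussian factor in~\eqref{e.main} is recovered at the end, by interpolation with a bound valid on any subgraph of $\Zd$.

The proof in~\cite{DG} starts from Barlow's Gaussian bounds~\cite{Ba} and from the homogenization theory on the cluster developed in~\cite{AD,Da,Gu}. It then establishes a large-scale Lipschitz theory for caloric functions, regularizes the initial datum, and improves the exponent by an iteration. None of these inputs or steps is needed below. Apart from standard analysis on the lattice, the estimates we quote are all stated in Sections~\ref{s.perco} and~\ref{s.conc}. The invariance principle serves only to give the limiting variance its name.

\subsection{Related results}

\subsubsection{Random walks on percolation clusters}
The quenched invariance principle on the cluster is due to Sidoravicius and Sznitman~\cite{SS}, Berger and Biskup~\cite{BB}, and Mathieu and Piatnitski~\cite{MP}. Barlow and Hambly~\cite{BH} proved the local limit theorem without a rate. The closest work to ours is~\cite{DG}, which contains the only earlier proof of Theorem~\ref{t.main} known to us. Gu, Su and Xu~\cite{GSX} use that theorem to bound the Wasserstein distance between the walk and Brownian motion; here the weak estimate comes first. Andres and Neukamm~\cite{AN} derived Berry--Esseen bounds from corrector estimates for degenerate positive conductances. The energy and entropy arguments of Section~\ref{s.apriori} go back to Nash~\cite{Na}, and entropy was used to bound heat kernel gradients on the cluster in~\cite{BDKY}. The off-diagonal bound of Section~\ref{s.last} is that of Davies~\cite{Dav}.

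\subsubsection{Stochastic homogenization}
The method of Section~\ref{s.corr} is not new. Spectral gap inequalities entered the subject through Naddaf and Spencer~\cite{NS} and Gloria and Otto~\cite{GO}, and were applied to percolation models in~\cite{LNO,Da,Gu}. Closing the moment estimate by Widman's hole filling~\cite{Wi} is an idea found in Bella and Otto~\cite{BO}, who also work on a torus; see also~\cite{GNO}. Versions for degenerate or perforated media appear in~\cite{CGQ,GQ,BCCV}. The use of H\"older's inequality to obtain a weighted Poincar\'e inequality follows~\cite{ADS,AD}, and our trees are a variant of the coarsening of functions in~\cite{AD}. Two-scale expansions for heat kernels are developed in~\cite{AKM,GS}, and the semigroup property is used in~\cite[Section 4.3]{DG} to pass from $L^2$ bounds to pointwise bounds. Our contribution lies in the reduction of Section~\ref{s.fill} and in the passage through $H^{-1}$ in Section~\ref{s.heat}.

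\subsection{Further outlook}
The estimates of~\cite{DG} on the elliptic Green's function are obtained there by integrating Theorem~\ref{t.main} in time, and we do not repeat that step. Our argument does not give their large-scale bound on the gradient of the heat kernel. Nor does it settle their conjecture on the exact rate and stochastic integrability, since the powers of $\ell$ that we lose are large.

\subsection{Organization of the article}
Section~\ref{s.prelim} constructs the filled-in environment and proves two functional inequalities for it. Section~\ref{s.corr} estimates the corrector. Section~\ref{s.heat} treats the heat kernel and proves both theorems.

\subsection{Notation and assumptions}

\subsubsection{Convention for constants}
The constants $c,C\in(0,\infty)$ depend only on $d,\lambda,\p$, and also on $\delta$ in Section~\ref{s.last}. Until that section, $(T,\ell)$ is a pair satisfying~\eqref{e.adm}, and
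\[
N:=T^2,\qquad\Tor:=(\mathbb Z/N\mathbb Z)^d.
\]
We write
\[
A\lesssim B\qquad\text{to mean}\qquad A\leq\ell^CB.
\]
In particular $\log N\lesssim1$ and $N^{d/\ell}\leq C$. The exponent $\varepsilon_0\leq1$ is chosen so small that the radii $r_0$ and $R$ selected in Lemma~\ref{l.hole} and Proposition~\ref{p.M}, which are $\lesssim1$, do not exceed $T$. The threshold $T_0$ is chosen last and large, so that $\exp(-c\ell)$ absorbs the powers of $N$ that occur.

\subsubsection{Discrete analysis}
We write $\dist$ for the graph distance of $\Zd$ or $\Tor$, regard bonds as two-point sets, and let $Q_r(x):=\{z\in\Zd:|z-x|_\infty\leq r\}$ and $Q_r:=Q_r(0)$. Set
\[
\nabla_iu:=u(\cdot+e_i)-u,\qquad\nabla_i^*u:=u(\cdot-e_i)-u,\qquad\Delta:=-\sum_i\nabla_i^*\nabla_i.
\]
The symbol of $-\Delta$ is $\mu(\xi):=\sum_i2(1-\cos\xi_i)$, which is comparable to $|\xi|^2$ on $[-\pi,\pi]^d$. A vector field $g$ is identified with the function on bonds $\{x,x+e_i\}\mapsto g_i(x)$. Functions on $\Tor$ are identified with periodic functions on $\Zd$. The product $\la\cdot,\cdot\ra$, the convolution $*$ and the norms $\|\cdot\|_\beta$ refer to counting measure on $\Tor$. If $A$ is a set of vertices, $\|\nabla u\|_{L^\beta(A)}$ involves the bonds contained in $A$. We use the product rule
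\begin{equation}\label{e.prod}
\nabla_i(uv)=v\,\nabla_iu+u(\cdot+e_i)\,\nabla_iv
\end{equation}
and the identity, valid on any bond $\{z,z'\}$,
\begin{equation}\label{e.ident}
\nabla u\,\nabla(\eta^2u)=|\nabla(\eta u)|^2-u(z)u(z')\,|\nabla\eta|^2.
\end{equation}

\section{Preliminaries}\label{s.prelim}

\subsection{Supercritical percolation}\label{s.perco}

Let $D(x,y)$ be the length of a shortest open path from $x$ to $y$. For all $n\geq1$ and $x\in\Zd$,
\begin{align}
\P[\text{the cluster of $0$ is finite and has diameter at least }n]&\leq C\exp(-cn),\label{e.P1}\\
\P[\dist(0,\C_\infty)>n]&\leq C\exp(-cn),\label{e.P2}\\
\P[C|x|<D(0,x)<\infty]&\leq C\exp(-c|x|).\label{e.P3}
\end{align}
Diameters are measured with $\dist$. The first two bounds come from~\cite{CCGKS,DS,GrM}, and the third is the theorem of Antal and Pisztora~\cite{AP}. All three are recorded in~\cite[Section 2.2]{GM}.

\subsection{Concentration inequalities}\label{s.conc}

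Let $Z$ be a function of finitely many independent variables, and let $Z^e$ be its value after the variable with index $e$ is replaced by an independent copy. Let $V$ be the conditional expectation of $\sum_e(Z-Z^e)_+^2$ given the original variables. The Efron--Stein inequality for moments~\cite[Theorem 2]{BBLM} gives, for every real $k\geq2$,
\begin{equation}\label{e.ES}
\|(Z-\E Z)_+\|_{L^k(\P)}\leq2\sqrt k\,\|\sqrt V\|_{L^k(\P)}.
\end{equation}
The bounded difference inequality~\cite{McD} states that if $Z$ depends on $n$ of the variables, and each can change it by at most $K$, then for $r>0$,
\begin{equation}\label{e.McD}
\P[Z\geq\E Z+r]\leq\exp\big(-2r^2/(nK^2)\big).
\end{equation}

\subsection{Filling in the holes}\label{s.fill}

Give each bond an independent uniform label $U(e)\in[0,1]$, and put $\omega(e):=(\a(e),U(e))$. The labels allow us to make choices without breaking the symmetries of the lattice. Keep $\omega$ on the bonds $\{x,x+e_i\}$ with $x\in[-N/2,N/2)^d$, and extend it periodically. This \emph{periodic environment} consists of one independent variable for each bond of $\Tor$. From it we build the following objects on $\Zd$.

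\begin{enumerate}
\item Let $\C$ be the union of the open clusters of diameter at least $\ell$, and let $m$ be the indicator function of $\C$.
\item Each vertex $x$ with $0<\dist(x,\C)\leq\ell$ \emph{selects} the bond of smallest label among those leading from $x$ to a vertex closer to $\C$. Ties have probability zero and are broken by a fixed order of the directions.
\item Let $\b_0$ equal $\a$ on the bonds contained in $\C$, $1$ on the selected bonds, and $0$ elsewhere. Let $\rho_0(e)\in[1,\infty]$ be the length of a shortest path of bonds with $\b_0>0$ joining the endpoints of $e$.
\item Set $\b(e):=\b_0(e)$ if $\rho_0(e)\leq\ell$, and $\b(e):=1$ otherwise. Set $\rho(e):=\min(\rho_0(e),\ell)$.
\end{enumerate}

The fields $m,\b,\rho$ are periodic, and their joint law is invariant under the translations and lattice symmetries of $\Tor$. Their values at a vertex or bond depend only on the environment within distance $4\ell$. Moreover $\b$ takes values in $\{0\}\cup[\lambda,1]$ and $\b\geq\b_0$. Hence, in every environment,
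\begin{equation}\label{e.path}
\text{the endpoints of each bond $e$ are joined by a path $\gamma_e$ of at most $\rho(e)\leq\ell$ bonds with $\b\geq\lambda$.}
\end{equation}

\begin{lemma}\label{l.tail}
We have $|\E[m(0)]-\theta|\leq C\exp(-c\ell)$, and $\E[\rho(e)^k]\leq C(k)$ for each $k\geq1$. The event $\G_1:=\{\rho_0(e)\leq\ell\text{ for all }e\}$ has probability at least $1-C\exp(-c\ell)$.
\end{lemma}

\begin{proof}
It suffices to prove the first claim and the bound $\P[\rho_0(e)>n]\leq C\exp(-cn)$ for $n\leq\ell$ and $e\ni0$. Both concern only the environment within distance $4\ell+1$ of the origin, so we may use the original environment in place of the periodic one. The first claim is then~\eqref{e.P1}.

Let $2\leq k<\ell$. By~\eqref{e.P1}--\eqref{e.P3} and a union bound, the following hold outside an event of probability $C\exp(-ck)$:
\begin{itemize}
\item $\dist(0,\C_\infty)\leq k$, and there is $z\in\C_\infty$ with $\dist(z,4ke_1)\leq k$;
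\item no finite cluster of diameter at least $k$ meets $Q_{2k}$;
\item $D(x,y)\leq Ck$ for all $x,y\in\C_\infty\cap Q_{5k}$ with $|x-y|\geq k$.
\end{itemize}
Since $\C_\infty\subseteq\C$, the selected bonds lead from either endpoint of $e$, in at most $k+1$ steps, to a point of $\C\cap Q_{2k}$. That point lies in $\C_\infty$ by the second item, and is joined to $z$ by at most $Ck$ open bonds by the third. Thus $\rho_0(e)\leq C'k$, and we take $k=\lfloor n/C'\rfloor$.
\end{proof}

\subsection{Functional inequalities}

For functions whose gradients are periodic, we write $\En(u,v):=\la\nabla u,\b\nabla v\ra$ and $\En(u):=\En(u,u)$.

\begin{lemma}[Coercivity]\label{l.coer}
Let $S$ be a set of bonds of $\Zd$, and let $S^+$ consist of the bonds within distance $\ell$ of $S$. In every environment and for every $u:\Zd\to\R$,
\begin{equation}\label{e.coer}
\sum_S\rho^{-d-2}|\nabla u|^2\leq C\sum_{S^+}\b|\nabla u|^2.
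\end{equation}
If $\nabla u$ is periodic, the same holds with both sums taken over the bonds of $\Tor$. In particular,
\begin{equation}\label{e.coerT}
\|\nabla u\|_2^2\lesssim\En(u).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{e.path} and the Cauchy--Schwarz inequality, $|\nabla u(e)|^2\leq\lambda^{-1}\rho(e)\sum_{e'\in\gamma_e}\b(e')|\nabla u(e')|^2$. If $e'\in\gamma_e$, then $\rho(e)\geq1+\dist(e,e')$. Hence $\sum_{e:\,e'\in\gamma_e}\rho(e)^{-d-1}\leq C$ for each $e'$, and~\eqref{e.coer} follows. For the periodic version, let $S$ be the set of bonds of a large cube and divide by its volume.
\end{proof}

The next lemma says that the energy of a harmonic function cannot concentrate at a point. The exponent $\alpha$ must not depend on $\ell$, and this is why we kept the weight $\rho$ in~\eqref{e.coer}.

\begin{lemma}[Hole filling]\label{l.hole}
There are an exponent $\alpha(d,\lambda,\p)>0$, an integer $r_0\lesssim1$ and an event $\G_2$ of probability at least $1-\exp(-\ell^2)$ on which the following holds. If $\sum_i\nabla_i^*(\b_i\nabla_iu)=0$ on $\Zd$, then for all $x\in\Zd$ and all $R$ of the form $4^nr_0$ with $n\geq0$,
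\[
|\nabla u(x)|\lesssim R^{-\alpha}\|\nabla u\|_{L^2(Q_R(x))}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Averages of $\rho$.} Let $k:=d(d+2)/2$ and $Z_x:=\sum_{e\subseteq Q_{r_0}(x)}\rho(e)^k$, where $10\ell\leq r_0\leq T$. By Lemma~\ref{l.tail}, $\E Z_x\leq Cr_0^d$. The variable $Z_x$ depends on at most $Cr_0^d$ of the $\omega(e)$, and each changes it by $\lesssim1$. By~\eqref{e.McD},
\[
\P[Z_x\geq\E Z_x+r_0^d]\leq\exp(-\ell^{-C}r_0^d).
\]
Choose for $r_0$ a power of $\ell$ that makes this at most $\exp(-\ell^3)$. Let $\G_2$ be the event that $Z_x<\E Z_x+r_0^d$ for all $x\in\Tor$; it has the required probability. Covering by cubes of radius $r_0$, we have on $\G_2$
\begin{equation}\label{e.avg}
\sum_{e\subseteq Q_r(x)}\rho(e)^k\leq Cr^d\qquad\text{for all $x$ and all }r\geq r_0.
\end{equation}

\emph{Step 2: Decay of the energy.} Let $W(r):=\sum_{e\subseteq Q_r(x)}\b|\nabla u|^2$. Fix an integer $r\geq r_0$, and set
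\[
A:=\{z:2r\leq|z-x|_\infty\leq3r\},\qquad\eta(z):=\min\big(1,(3-|z-x|_\infty/r)_+\big).
\]
Test the equation with $\eta^2(u-t)$, for $t\in\R$, and use~\eqref{e.ident}. Since $|\nabla\eta|\leq1/r$ and $\nabla\eta$ vanishes on bonds not contained in $A$, we obtain
\[
W(r)\leq Cr^{-2}\inf_{t\in\R}\|u-t\|_{L^2(A)}^2\leq Cr^{-2}\|\nabla u\|_{L^\beta(A)}^2,\qquad\beta:=\frac{2d}{d+2}.
\]
The second inequality is the Sobolev--Poincar\'e inequality, applied to the piecewise multilinear interpolation of $u$ on the corresponding annulus of $\R^d$. That annulus is connected because $d\geq2$, and the constant does not depend on $r$ by scaling. Next, H\"older's inequality,~\eqref{e.avg} and~\eqref{e.coer} give
\[
\|\nabla u\|_{L^\beta(A)}^2\leq\Big(\sum_{e\subseteq A}\rho^k\Big)^{2/d}\sum_{e\subseteq A}\rho^{-d-2}|\nabla u|^2\leq Cr^2\big(W(4r)-W(r)\big).
\]
Hence $W(r)\leq\frac C{C+1}W(4r)$. Define $\alpha$ by $4^{-2\alpha}=\frac C{C+1}$ and iterate to get $W(r_0)\leq(r_0/R)^{2\alpha}W(R)$. Finally $|\nabla u(x)|^2\lesssim W(r_0)$ by~\eqref{e.coer}.
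\end{proof}

\section{Estimates on the corrector and its flux}\label{s.corr}

\subsection{The corrector and the effective coefficient}

By~\eqref{e.coerT}, for each $k\in\{1,\dots,d\}$ there is a unique $\chi_k:\Tor\to\R$ of mean zero such that $\phi_k(x):=x_k+\chi_k(x)$ satisfies
\begin{equation}\label{e.corr}
\En(\phi_k,v)=0\qquad\text{for all }v:\Tor\to\R.
\end{equation}
It minimizes $\En(\phi_k)$, so $\En(\phi_k)\leq N^d$. We introduce the flux and the maximal slope
\[
j_k:=\b\nabla\phi_k,\qquad M:=\max_k\|\nabla\phi_k\|_\infty.
\]
The fields $\nabla\phi_k$ and $j_k$ are stationary on $\Tor$, and $\nabla\phi_k$ has spatial mean $e_k$. By~\eqref{e.coerT},
\begin{equation}\label{e.crude}
\E\big[|\nabla\phi_k(0)|^2\big]\lesssim1\qquad\text{and}\qquad1\leq M\lesssim N^{d/2}.
\end{equation}

\begin{lemma}\label{l.ahom}
There is a number $\ahom=\ahom(T,\ell)\in[c,1]$ such that $\E[j_k(x)]=\ahom e_k$ for all $k$ and $x$.
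\end{lemma}

\begin{proof}
By~\eqref{e.corr}, the spatial mean of the component $j_{ki}$ is $N^{-d}\En(\phi_k,\phi_i)$. This is the matrix of the quadratic form $\xi\mapsto N^{-d}\min_v\En(\xi\cdot x+v)$, where $v$ ranges over functions on $\Tor$. Its expectation is invariant under the lattice symmetries, hence equals $\ahom I$, and $\ahom\leq1$. For the lower bound, write $e=\{0,e_1\}$. Stationarity and Lemmas~\ref{l.tail} and~\ref{l.coer} give
\[
1=\E[\nabla\phi_1(e)]^2\leq\E\big[\rho(e)^{d+2}\big]\,\E\big[\rho(e)^{-d-2}|\nabla\phi_1(e)|^2\big]\leq C\ahom.\qedhere
\]
\end{proof}

\subsection{Resampling a bond}

\begin{lemma}\label{l.sens}
Let $h$ be one of $\nabla\phi_k$, $j_k$, $m$. Fix a periodic environment $\omega$ and, for each bond $e$ of $\Tor$, an environment $\omega^e$ that agrees with $\omega$ off $e$. For every $g$ (a vector field, or a function if $h=m$),
\[
\sum_e\big\la g,h(\omega^e)-h(\omega)\big\ra^2\lesssim M(\omega)^2\|g\|_2^2.
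\]
\end{lemma}

\begin{proof}
Fix $e$, drop the index $k$, and mark the objects built from $\omega^e$ with a prime. The differences $\b'-\b$ and $m'-m$ are supported in the set $S_e$ of bonds and vertices within distance $4\ell$ of $e$. Each $S_e$ has $\lesssim1$ elements, and each bond or vertex belongs to $\lesssim1$ of these sets. This settles the case $h=m$.

Let $w:=\chi'-\chi$. By~\eqref{e.coerT} and~\eqref{e.corr},
\[
\|\nabla w\|_2^2\lesssim\En'(w)=\la\nabla w,(\b-\b')\nabla\phi\ra\lesssim M\|\nabla w\|_2,
\]
so $\|\nabla\phi'\|_\infty\lesssim M$. Let $v:\Tor\to\R$ solve $\En(v,f)=\la g,\nabla f\ra$ for all $f:\Tor\to\R$. It does not depend on $e$, and $\|\nabla v\|_2\lesssim\|g\|_2$. Using~\eqref{e.corr} in both environments,
\[
|\la g,\nabla w\ra|=|\En(v,w)|=|\la\nabla v,(\b-\b')\nabla\phi'\ra|\lesssim M\|\nabla v\|_{L^2(S_e)}.
\]
Squaring and summing over $e$ proves the case $h=\nabla\phi$. For the flux, write $j'-j=\b\nabla w+(\b'-\b)\nabla\phi'$. The first term is covered by the previous case with $\b g$ in place of $g$. The pairing of the second with $g$ is $\lesssim M\|g\|_{L^2(S_e)}$.
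\end{proof}

\subsection{The gradient of the corrector}

\begin{proposition}\label{p.M}
We have $\|M\|_{L^\ell(\P)}\lesssim1$.
\end{proposition}

\begin{proof}
Let $R=4^nr_0\leq T$, and consider $Y=Y_{x,k}:=\|\nabla\phi_k\|_{L^2(Q_R(x))}$. By~\eqref{e.crude} and stationarity, $\E Y\lesssim R^{d/2}$. Given $\omega$, choose a field $g$ of norm one, supported on the bonds of $Q_R(x)$, with $Y(\omega)=\la g,\nabla\phi_k(\omega)\ra$. Then
\[
Y(\omega)-Y(\omega^e)\leq\la g,\nabla\phi_k(\omega)-\nabla\phi_k(\omega^e)\ra.
\]
Lemma~\ref{l.sens} is deterministic, so it applies to this $g$. Together with~\eqref{e.ES} it gives
\[
\|Y\|_{L^\ell(\P)}\lesssim R^{d/2}+\|M\|_{L^\ell(\P)}.
\]
The same bound holds for $\max_{x,k}Y_{x,k}$, since the maximum costs a factor $(dN^d)^{1/\ell}\leq C$.

On $\G_2$, Lemma~\ref{l.hole} gives $M\lesssim R^{-\alpha}\max_{x,k}Y_{x,k}$. By~\eqref{e.crude}, the complement of $\G_2$ contributes $\lesssim N^{d/2}\exp(-\ell)\leq1$ to the $L^\ell(\P)$ norm of $M$. Therefore
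\[
\|M\|_{L^\ell(\P)}\leq\ell^{C_1}\big(R^{d/2}+R^{-\alpha}\|M\|_{L^\ell(\P)}\big),
\]
with $C_1$ independent of $R$. Take the least $R=4^nr_0$ with $R^\alpha\geq2\ell^{C_1}$. Then $R\lesssim1$, and the last term, which is finite, is absorbed by the left side.
\end{proof}

\subsection{Weak norms of the flux and of the density}

Write $F_k:=j_k-\ahom e_k$ for the centered flux, and $F_{ki}$ for its components.

\begin{proposition}\label{p.weak}
There is an event $\G_3$ of probability at least $1-\exp(-c\ell)$ on which $\|\chi_k\|_\infty\lesssim1$ for all $k$, and on which the following holds. If $h$ is $m-\theta$ or one of the $F_{ki}$, then for all $v,w:\Tor\to\R$ and all conjugate exponents $\beta,\beta'\in[1,\infty]$,
\begin{equation}\label{e.weak}
|\la h,vw\ra|\lesssim\big(\|\nabla v\|_\beta+N^{-1}\|v\|_\beta\big)\|w\|_{\beta'}+\|v\|_\beta\|\nabla w\|_{\beta'}.
\end{equation}
\end{proposition}

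\begin{proof}
Let $g$ be deterministic and let $Z$ be the pairing of $g$ with $\nabla\phi_k$, $j_k$ or $m$. Apply~\eqref{e.ES} to $\pm Z$, and use Lemma~\ref{l.sens} and Proposition~\ref{p.M}. This gives $\|Z-\E Z\|_{L^\ell(\P)}\lesssim\|g\|_2$, and by Markov's inequality
\begin{equation}\label{e.lin}
\P\big[|Z-\E Z|>\ell^C\|g\|_2\big]\leq\exp(-\ell).
\end{equation}
Let $G$ be the mean-zero solution of $-\Delta G=\delta_0-N^{-d}$ on $\Tor$. By Parseval's identity, with $\xi$ ranging over the frequencies of $\Tor$,
\[
\|\nabla G\|_2^2=N^{-d}\sum_{\xi\neq0}\mu(\xi)^{-1}\leq C\log N\lesssim1.
\]
Consider the variables
\[
\chi_k(x)=\sum_i(\nabla_i^*G*\nabla_i\chi_k)(x),\qquad(\nabla_iG*h)(x),\qquad N^{1-d}\la1,h-\E h\ra.
\]
There are at most $CN^d$ of them, and each has the form $Z-\E Z$ with $\|g\|_2\lesssim1$; for the last we use $d\geq2$. By~\eqref{e.lin}, they are all $\lesssim1$ on an event $\G_3$ of the required probability. Since $|\E h|\leq N^{-1}$ by Lemmas~\ref{l.tail} and~\ref{l.ahom}, on $\G_3$ we have, for every $f:\Tor\to\R$,
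\[
|\la h,f\ra|=\Big|N^{-d}\la1,h\ra\la1,f\ra+\sum_i\la\nabla_iG*h,\nabla_if\ra\Big|\lesssim N^{-1}\|f\|_1+\|\nabla f\|_1.
\]
Take $f=vw$, and apply~\eqref{e.prod} and H\"older's inequality.
\end{proof}

\section{Quantitative homogenization of the heat kernel}\label{s.heat}

Sections~\ref{s.apriori}--\ref{s.point} are deterministic and take place on the event $\G_1\cap\G_3$. We now view $\C$ as a subset of $\Tor$.

On $\G_1$ we have $\b=\b_0$. Every vertex then belongs to a bond with $\b_0>0$, and so lies within distance $\ell$ of $\C$. Following the selected bonds from $z$ leads to a point $\rt(z)\in\C$, with $\rt(z)=z$ for $z\in\C$. The two endpoints of a selected bond have the same root. Taking roots along the paths~\eqref{e.path} shows that $\C$ is connected by open bonds.

Let $q$ be the heat kernel of the variable speed random walk on $\C\subseteq\Tor$. For $x\in\C$, define a function on the whole torus by
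\[
u_x(t,z):=q(t,\rt(z),x).
\]
Its gradient vanishes on the selected bonds. Therefore $mu_x(0)=\delta_x$ and
\begin{equation}\label{e.heat}
\la m\,\partial_tu_x,w\ra=-\En(u_x,w)\qquad\text{for all }w:\Tor\to\R.
\end{equation}
Each point is the root of $\lesssim1$ vertices, so
\begin{equation}\label{e.mass}
\|u_x\|_1\lesssim\la m,u_x\ra=1\qquad\text{and}\qquad\|u_x\|_2^2\lesssim\la m,u_x^2\ra.
\end{equation}

Set $\kappa:=\ahom/\theta\in[c,C]$. Let $\bar q(t,\cdot)$ be the convolution kernel of $\exp(t\kappa\Delta)$ on $\Tor$, and let $\bar q_x(t):=\bar q(t,\cdot-x)$. Its Fourier transform is $\exp(-\kappa t\mu(\xi))$. By Parseval's identity, for $0\leq t\leq T$, $n\in\{0,1,2\}$ and $g:\Tor\to\R$,
\begin{equation}\label{e.qbar}
\|\nabla^n\bar q(t)\|_2\leq C(1+t)^{-\frac n2-\frac d4}\qquad\text{and}\qquad\|\nabla^n\bar q(t)*g\|_2\leq C(1+t)^{-\frac n2}\|g\|_2.
\end{equation}

\subsection{Energy and entropy bounds}\label{s.apriori}

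\begin{lemma}\label{l.apriori}
For $x\in\C$ and $0<t\leq T$, the function $u=u_x$ satisfies
\[
\|u(t)\|_2+t^{1/2}\|\nabla u(t)\|_2\lesssim t^{-d/4}\qquad\text{and}\qquad\int_0^t\|\nabla u(s)\|_1\,ds\lesssim t^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Energy.} Splitting Parseval's identity at $|\xi|=1/r$ gives, for $0<r\leq N$,
\[
\|u\|_2^2\leq Cr^2\|\nabla u\|_2^2+Cr^{-d}\|u\|_1^2.
\]
Let $I(t):=\la m,u(t)^2\ra$, so that $I(0)=1$ and $I'=-2\En(u)$. By~\eqref{e.coerT} and~\eqref{e.mass}, we have $I\leq\Lambda(-r^2I'+r^{-d})$ for some $1\leq\Lambda\lesssim1$. Integrating,
\[
I(t)\leq\Lambda r^{-d}+\exp\big(-t/(\Lambda r^2)\big).
\]
The choice $r^2=t/(\Lambda\ell)$ gives $I(t)\lesssim t^{-d/2}$. By the spectral theorem $\En(u(t))$ is nonincreasing, so $t\,\En(u(t))\leq I(t/2)$. The first estimate follows from~\eqref{e.coerT} and~\eqref{e.mass}.

\emph{Step 2: Entropy.} The entropy $H(t):=-\la m,u(t)\log u(t)\ra$ takes values in $[0,d\log N]$. For $t>0$ the function $u$ is positive, and~\eqref{e.heat} gives $H'=\En(u,\log u)\geq4\En(\sqrt u)$. By~\eqref{e.prod},~\eqref{e.mass} and~\eqref{e.coerT},
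\[
\|\nabla u\|_1^2\leq C\|\sqrt u\|_2^2\,\|\nabla\sqrt u\|_2^2\lesssim H'.
\]
Thus $\int_0^t\|\nabla u\|_1^2\,ds\lesssim1$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The two-scale expansion}

\begin{proposition}\label{p.Hminus}
For $x\in\C$, $1\leq t\leq T$ and $g:\Tor\to\R$,
\[
|\la mu_x(t)-\bar q_x(t),g\ra|\lesssim t^{-d/4}\|\nabla g\|_2.
\]
\end{proposition}

\begin{proof}
Write $u=u_x$ and assume $\|\nabla g\|_2\leq1$. Repeated indices are summed. For $0\leq s\leq t$, set
\[
f(s):=\bar q(t-s)*g\qquad\text{and}\qquad w(s):=f(s)+\chi_k\nabla_kf(s).
\]
Then $\partial_sf=-\kappa\Delta f$. By~\eqref{e.qbar}, for $n\in\{1,2,3\}$,
\begin{equation}\label{e.f}
\|\nabla^nf(s)\|_2\leq C(1+t-s)^{-\frac{n-1}2},\qquad\|\nabla^nf(s)\|_\infty\leq C(1+t-s)^{-\frac{n-1}2-\frac d4}.
\end{equation}

\emph{Step 1: The derivative of $\la mu,w\ra$.} By~\eqref{e.prod},
\[
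\b_i\nabla_iw=j_{ki}\nabla_kf+\b_i\,\chi_k(\cdot+e_i)\nabla_i\nabla_kf\qquad\text{for each }i.
\]
We insert $j_k=\ahom e_k+F_k$. The field $F_k$ is orthogonal to gradients by~\eqref{e.corr}. Testing it against $\nabla(u\nabla_kf)$ gives
\[
\la F_{ki},\nabla_iu\,\nabla_kf\ra=-\la F_{ki},u(\cdot+e_i)\nabla_i\nabla_kf\ra.
\]
Consequently
\[
-\En(u,w)=\ahom\la u,\Delta f\ra+\la F_{ki},u(\cdot+e_i)\nabla_i\nabla_kf\ra-\la\b_i\nabla_iu,\chi_k(\cdot+e_i)\nabla_i\nabla_kf\ra.
\]
By~\eqref{e.heat} and the relation $\ahom=\kappa\theta$,
\begin{align*}
\frac d{ds}\la mu,w\ra={}&-\kappa\la m-\theta,u\Delta f\ra+\la F_{ki},u(\cdot+e_i)\nabla_i\nabla_kf\ra\\
&-\la\b_i\nabla_iu,\chi_k(\cdot+e_i)\nabla_i\nabla_kf\ra-\kappa\la mu,\chi_k\nabla_k\Delta f\ra.
\end{align*}
We bound the first line by~\eqref{e.weak}, and the second by $\|\chi_k\|_\infty\lesssim1$. Since $N^{-1}\leq t^{-1/2}$, for any conjugate exponents $\beta,\beta'$,
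\begin{equation}\label{e.der}
\Big|\frac d{ds}\la mu,w\ra\Big|\lesssim\big(\|\nabla u\|_\beta+t^{-1/2}\|u\|_\beta\big)\|\nabla^2f\|_{\beta'}+\|u\|_\beta\|\nabla^3f\|_{\beta'}.
\end{equation}

\emph{Step 2: Integration in time.} On $[0,t/2]$ we take $\beta=1$. By~\eqref{e.mass},~\eqref{e.f} and Lemma~\ref{l.apriori}, the integral of~\eqref{e.der} over this interval is
\[
\lesssim t^{-\frac12-\frac d4}\int_0^{t/2}\big(\|\nabla u\|_1+t^{-1/2}\big)\,ds\lesssim t^{-d/4}.
\]
On $[t/2,t]$ we take $\beta=2$. The integral is then
\[
\lesssim t^{-d/4}\int_{t/2}^t\Big(t^{-1/2}(1+t-s)^{-1/2}+(1+t-s)^{-1}\Big)\,ds\lesssim t^{-d/4}.
\]

\emph{Step 3: The endpoints.} At $s=t$,
\[
|\la mu(t),w(t)\ra-\la mu(t),g\ra|\lesssim\|u(t)\|_2\|\nabla g\|_2\lesssim t^{-d/4}.
\]
At $s=0$ we have $mu(0)=\delta_x$ and $f(0,x)=\la\bar q_x(t),g\ra$, so
\[
|\la mu(0),w(0)\ra-\la\bar q_x(t),g\ra|\lesssim\|\nabla f(0)\|_\infty\lesssim t^{-d/4}.
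\]
Adding these bounds to those of Step 2 completes the proof.
\end{proof}

\subsection{The pointwise estimate}\label{s.point}

\begin{proposition}\label{p.point}
For $x,y\in\C$ and $1\leq t\leq T$,
\[
|q(2t,x,y)-\theta^{-1}\bar q(2t,x-y)|\lesssim t^{-\frac d2-\frac12}.
\]
\end{proposition}

\begin{proof}
All functions are evaluated at time $t$. Symmetry and the semigroup property give $q(2t,x,y)=\la mu_x,u_y\ra$ and $\bar q(2t,x-y)=\la\bar q_x,\bar q_y\ra$. We have the identity
\[
\la mu_x,u_y\ra-\theta^{-1}\la\bar q_x,\bar q_y\ra
=\la mu_x-\bar q_x,u_y\ra-\theta^{-1}\la m-\theta,\bar q_xu_y\ra+\theta^{-1}\la mu_y-\bar q_y,\bar q_x\ra.
\]
By Lemma~\ref{l.apriori} and~\eqref{e.qbar}, the functions $u_y$ and $\bar q_x$ have $L^2$ norms $\lesssim t^{-d/4}$, and their gradients have $L^2$ norms $\lesssim t^{-d/4-1/2}$. Apply Proposition~\ref{p.Hminus} to the first and third terms, and~\eqref{e.weak} with $\beta=2$ to the second.
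\end{proof}

\subsection{Proof of Theorem~\ref{t.unif}}

Let $\Gamma_\kappa(t,x):=(4\pi\kappa t)^{-d/2}\exp(-|x|^2/(4\kappa t))$.

\emph{Step 1: From the torus to $\Zd$.} Suppose that $\G_1\cap\G_3$ holds, that $0,x\in\C_\infty$ with $|x|\leq T$, and that $2\leq t\leq T$. The original and periodic environments agree in $Q_{N/3}$. Hence $0,x\in\C$, and the two walks started at $0$ can be coupled to agree during their first $N/4$ jumps. The jump rates are at most $2d$ and $t\leq\sqrt N$, so the Poisson tail bound gives
\[
|p(t,x,0)-q(t,x,0)|\leq\exp(-cN).
\]
For the same reason, $\bar q(t,x)$ is within $\exp(-cN)$ of the kernel of $\exp(t\kappa\Delta)$ on $\Zd$, which is
\[
(2\pi)^{-d}\int_{[-\pi,\pi]^d}\exp\big(i\xi\cdot x-\kappa t\mu(\xi)\big)\,d\xi.
\]
Since $\mu(\xi)\geq c|\xi|^2$ and $\mu(\xi)=|\xi|^2+O(|\xi|^4)$, this integral is within $Ct^{-d/2-1}$ of $\Gamma_\kappa(t,x)$. Proposition~\ref{p.point} therefore yields
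\begin{equation}\label{e.kappa}
|p(t,x,0)-\theta^{-1}\Gamma_\kappa(t,x)|\lesssim t^{-\frac d2-\frac12}.
\end{equation}
The event $\G_1\cap\G_3$ has probability at least $1-C\exp(-c\ell)$. It remains to remove the dependence of $\kappa=\kappa(T,\ell)$ on $T$ and $\ell$.

\emph{Step 2: Convergence of $\kappa$.} Let $(T,\ell)$ and $(T',\ell')$ satisfy~\eqref{e.adm}, with $T\leq T'$. For $T_0$ large, the two exceptional events have total probability less than $\theta$. So there is an environment with $0\in\C_\infty$ in which~\eqref{e.kappa} holds for both pairs. Comparing the two estimates at $x=0$ and $t=T$, we get the deterministic bound
\[
|\kappa(T,\ell)-\kappa(T',\ell')|\leq\max(\ell,\ell')^C\,T^{-1/2}.
\]
Let $\ell_T:=\lceil(2\log T)^2\rceil$, and sum this bound along the sequence of pairs $(T,\ell)$, $(T,\ell_T)$, $(2T,\ell_{2T})$, $(4T,\ell_{4T})$, and so on. We find that $\kappa(T,\ell_T)$ has a limit $\kappa_\infty\in[c,C]$ as $T\to\infty$, and that
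\[
|\kappa(T,\ell)-\kappa_\infty|\lesssim T^{-1/2}.
\]
Since $|\partial_\kappa\Gamma_\kappa(t,x)|\leq Ct^{-d/2}$ and $t\leq T$, we may replace $\kappa$ by $\kappa_\infty$ in~\eqref{e.kappa}.

\emph{Step 3: Identification of the limit.} Take $\ell=\ell_T$. By the Borel--Cantelli lemma, almost surely on $\{0\in\C_\infty\}$,
\[
t^{d/2}\sup_{x\in\C_\infty,\,|x|\leq t}\big|p(t,x,0)-\theta^{-1}\Gamma_{\kappa_\infty}(t,x)\big|\longrightarrow0\qquad\text{as }t\to\infty.
\]
Sum over $x\in\C_\infty\cap\sqrt t\,B$, where $B\subseteq\R^d$ is a box, and apply the ergodic theorem to the indicator function of $\C_\infty$. This shows that $X_t/\sqrt t$ converges in law to a centered Gaussian vector with covariance $2\kappa_\infty I$. Hence $2\kappa_\infty=\bar\sigma^2$ and $\Gamma_{\kappa_\infty}=\bar p$, which proves~\eqref{e.unif}.\qed

\subsection{Proof of Theorem~\ref{t.main}}\label{s.last}

By translation invariance we may take $y=0$. We may also assume $\delta\leq1$.

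\emph{Step 1: The random time.} Let $C_*$ be the exponent of $\ell$ in~\eqref{e.unif}. Set $s:=\min(\varepsilon_0,\delta/(2C_*))$ and $\ell:=\lfloor T^s\rfloor$. Then~\eqref{e.adm} holds for all $T\geq T_1$, where $T_1\geq2$ depends only on $d,\lambda,\p,\delta$. Call a power of two $T\geq T_1$ \emph{bad} if $0\in\C_\infty$ and~\eqref{e.unif} fails, and define
\[
\T_\delta(0):=2\sup\big(\{T_1\}\cup\{T:T\text{ is bad}\}\big).
\]
Each $T$ is bad with probability at most $C\exp(-cT^s)$, and a union bound gives the stated tail for $\T_\delta(0)$.

Now let $0,x\in\C_\infty$ and $t\geq\max(\T_\delta(0),|x|)$. The power of two $T\in[t,2t)$ is at least $T_1$ and is not bad. Therefore
\begin{equation}\label{e.A}
|p(t,x,0)-\theta^{-1}\bar p(t,x)|\leq Ct^{-\frac{d+1}2+\frac\delta2}.
\end{equation}

\emph{Step 2: An off-diagonal bound.} We recall the argument of Davies~\cite{Dav}. For $|\xi|\leq1$, let $\eta(z):=\exp(\xi\cdot z)$ and $J(t):=\sum_z\eta(z)^2p(t,z,0)^2$. The sum converges, and may be differentiated, because the number of jumps has Poisson tails. On each bond $\{z,z'\}$ we have $|\nabla\eta|^2\leq C|\xi|^2\eta(z)\eta(z')$. By~\eqref{e.ident},
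\[
J'(t)\leq2\sum_{\{z,z'\}}p(t,z,0)\,p(t,z',0)\,|\nabla\eta|^2\leq2C_2|\xi|^2J(t)
\]
for some constant $C_2\geq1$. As $J(0)=1$, it follows that $p(t,x,0)\leq\exp(-\xi\cdot x+C_2|\xi|^2t)$. Since $|x|\leq t$, we may take $\xi=x/(2C_2t)$. Combining the result with the formula for $\bar p$, we obtain
\begin{equation}\label{e.B}
|p(t,x,0)-\theta^{-1}\bar p(t,x)|\leq C\exp(-c|x|^2/t).
\end{equation}

\emph{Step 3: Interpolation.} Let $\gamma:=\delta/(d+1)$. Multiply~\eqref{e.A} raised to the power $1-\gamma$ by~\eqref{e.B} raised to the power $\gamma$. Since $(1-\gamma)\big(\frac{d+1}2-\frac\delta2\big)\geq\frac{d+1}2-\delta$, this gives
\[
|p(t,x,0)-\theta^{-1}\bar p(t,x)|\leq Ct^{-\frac d2-\frac12+\delta}\exp(-c\gamma|x|^2/t),
\]
which is~\eqref{e.main}.\qed

\begin{thebibliography}{99}

\bibitem{ABDH} S.~Andres, M.~T. Barlow, J.-D. Deuschel, and B.~M. Hambly. Invariance principle for the random conductance model. \emph{Probab. Theory Related Fields}, 156:535--580, 2013.

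\bibitem{ADS} S.~Andres, J.-D. Deuschel, and M.~Slowik. Invariance principle for the random conductance model in a degenerate ergodic environment. \emph{Ann. Probab.}, 43:1866--1891, 2015.

\bibitem{AN} S.~Andres and S.~Neukamm. Berry--Esseen theorem and quantitative homogenization for the random conductance model with degenerate conductances. arXiv:1706.09493.

\bibitem{AP} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.}, 24:1036--1048, 1996.

\bibitem{AD} S.~Armstrong and P.~Dario. Elliptic regularity and quantitative homogenization on percolation clusters. \emph{Comm. Pure Appl. Math.}, 71:1717--1849, 2018.

\bibitem{AKM} S.~Armstrong, T.~Kuusi, and J.-C. Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}. Springer, 2019.

\bibitem{Ba} M.~T. Barlow. Random walks on supercritical percolation clusters. \emph{Ann. Probab.}, 32:3024--3084, 2004.

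\bibitem{BH} M.~T. Barlow and B.~M. Hambly. Parabolic Harnack inequality and local limit theorem for percolation clusters. \emph{Electron. J. Probab.}, 14:1--27, 2009.

\bibitem{BCCV} P.~Bella, M.~Capoferri, M.~Cherdantsev, and I.~Vel\v{c}i\'c. Quantitative estimates for high-contrast random media. arXiv:2502.09493.

\bibitem{BO} P.~Bella and F.~Otto. Corrector estimates for elliptic systems with random periodic coefficients. arXiv:1409.5271.

\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.}, 43:2332--2373, 2015.

\bibitem{BB} N.~Berger and M.~Biskup. Quenched invariance principle for simple random walk on percolation clusters. \emph{Probab. Theory Related Fields}, 137:83--120, 2007.

\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.}, 33:514--560, 2005.

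\bibitem{CCGKS} J.~T. Chayes, L.~Chayes, G.~R. Grimmett, H.~Kesten, and R.~H. Schonmann. The correlation length for the high-density phase of Bernoulli percolation. \emph{Ann. Probab.}, 17:1277--1302, 1989.

\bibitem{CGQ} N.~Clozeau, A.~Gloria, and S.~Qi. Quantitative homogenization for log-normal coefficients. arXiv:2403.00168.

\bibitem{Da} P.~Dario. Optimal corrector estimates on percolation clusters. arXiv:1805.00902.

\bibitem{DG} P.~Dario and C.~Gu. Quantitative homogenization of the parabolic and elliptic Green's functions on percolation clusters. \emph{Ann. Probab.}, 49:556--636, 2021. Numbering refers to arXiv:1909.10439.

\bibitem{Dav} E.~B. Davies. Large deviations for heat kernels on graphs. \emph{J. London Math. Soc. (2)}, 47:65--72, 1993.

\bibitem{DS} R.~Durrett and R.~H. Schonmann. Large deviations for the contact process and two dimensional percolation. \emph{Probab. Theory Related Fields}, 77:583--603, 1988.

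\bibitem{GM} O.~Garet and R.~Marchand. Large deviations for the chemical distance in supercritical Bernoulli percolation. \emph{Ann. Probab.}, 35:833--866, 2007.

\bibitem{GS} J.~Geng and Z.~Shen. Asymptotic expansions of fundamental solutions in parabolic homogenization. arXiv:1711.10638.

\bibitem{GNO} A.~Gloria, S.~Neukamm, and F.~Otto. A regularity theory for random elliptic operators. arXiv:1409.2678.

\bibitem{GO} A.~Gloria and F.~Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.}, 39:779--856, 2011.

\bibitem{GQ} A.~Gloria and S.~Qi. Moment bounds on correctors for the degenerate random conductance model. arXiv:2605.20115.

\bibitem{GrM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A}, 430:439--457, 1990.

\bibitem{Gu} C.~Gu. An efficient algorithm for solving elliptic problems on percolation clusters. arXiv:1907.13571.

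\bibitem{GSX} C.~Gu, Z.~Su, and R.~Xu. Coupling between Brownian motion and random walks on the infinite percolation cluster. arXiv:2411.04778.

\bibitem{LNO} A.~Lamacz, S.~Neukamm, and F.~Otto. Moment bounds for the corrector in stochastic homogenization of a percolation model. \emph{Electron. J. Probab.}, 20:no.~106, 2015.

\bibitem{MP} P.~Mathieu and A.~Piatnitski. Quenched invariance principles for random walks on percolation clusters. \emph{Proc. R. Soc. Lond. Ser. A}, 463:2287--2307, 2007.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

\bibitem{NS} A.~Naddaf and T.~Spencer. Estimates on the variance of some homogenization problems. Unpublished preprint, 1998.

\bibitem{Na} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

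\bibitem{SS} V.~Sidoravicius and A.-S. Sznitman. Quenched invariance principles for walks on clusters of percolation or among random conductances. \emph{Probab. Theory Related Fields}, 129:219--244, 2004.

\bibitem{Wi} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.}, 5:299--308, 1971.

\end{thebibliography}

\end{document}
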